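\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{titlepage}

\begin{center}
{\bf Nonperturbative Field Strengths of Charges and Dipoles \\
on a de Sitter Background}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\begin{center}
ABSTRACT
\end{center}
We compute the equilibrium fields of point charges and magnetic dipoles in
massless, minimally coupled scalar quantum electrodynamics on de Sitter
space, where the loop expansion fails. As the gauge coupling goes to zero
the quantum correction remains of order one. We obtain it, to all orders in
the source charge $q$, as a single integral of known functions. About 59\% of
the flux of a weak charge reaches the horizon. The fraction falls as $|q|$
grows, and the flux itself tends to zero for large $|q|$. Far outside the
horizon the enclosed charge reverses sign. Static observers see screening
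of both charges and dipoles. We show that the anti-screening previously
found at one loop is an error of integration, and that spectral positivity
forbids it, for weak sources, at any value of the coupling.

\end{titlepage}

\section{Introduction}

Inflation fills space with the long wavelength quanta of any massless,
minimally coupled scalar. If the scalar is charged, these quanta form a
medium which alters electromagnetism. Davis, Dimopoulos, Prokopec and
T\"ornkvist suggested that the photon would become massive \cite{DDPT}, and
the one loop vacuum polarization of scalar quantum electrodynamics (SQED)
on de Sitter space supports this \cite{PTW}.

Degueldre and Woodard used that vacuum polarization to correct the fields
of a point charge and a point magnetic dipole \cite{DW}. They found that
co-moving observers see rapid screening of a charge $q$. For an observer at
fixed physical distance $r$ they found instead a growing enclosed charge,
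\begin{equation}
\frac{Q}{q} \longrightarrow 1 + \frac{\alpha}{\pi} \ln(a)
\Bigl[ 2 \ln(1 + Hr) - (1 - \gamma) Hr \Bigr] \; . \label{DWclaim}
\end{equation}
Here $\alpha = e^2/4\pi$, $a$ is the scale factor, $H$ is the Hubble
constant and $\gamma$ is Euler's constant. Both corrections eventually
exceed the classical field, so one loop cannot tell us what the field of a
charge finally becomes.

Several other results bear on this question. Prokopec, Tsamis and Woodard
summed the leading infrared logarithms of SQED for local operators, in the
absence of sources \cite{PTsW}, using the stochastic method of \cite{SY}.
For massive scalars the one loop vacuum polarization was studied by
Prokopec and Puchwein \cite{PP} and by Popov \cite{Popov}. Most recently
Bianchi, Ployet, Sleight and Taronna computed the one loop photon two-point
function for general scalar mass, and the change it makes in the late time
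falloff of the electric field \cite{BPST}. Loparco, Penedones and Ulrich
derived a spectral representation for the two-point function of the field
strength \cite{LPU}. To our knowledge, the field of a source has not been
computed beyond one loop, or beyond linear order in the source.

In this paper we do both. Our main result is that the charge enclosed within
radius $r$ in the equilibrium state is,
\begin{equation}
Q(r) = q \, \frac{\int_0^{\infty} ds \,
e^{-\mathcal{V}(s) + q^2 \kappa(s)/4} \, \mathcal{Q}_s(Hr)}
{\int_0^{\infty} ds \, e^{-\mathcal{V}(s) + q^2 \kappa(s)/4}}
+ O(\alpha) \; , \label{main}
\end{equation}
at fixed $q$ and $r$. The functions $\mathcal{Q}_s$, $\kappa$ and
$\mathcal{V}$ are given in (\ref{Qs}), (\ref{ck}) and (\ref{Vprime}), and
none of them involves $\alpha$. A similar formula holds for dipoles. We
define the equilibrium state by the functional integral on the four-sphere
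\cite{GH}. We integrate the constant mode of the scalar exactly, as
Rajaraman and Beneke and Moch did for $\lambda \phi^4$ \cite{Raj,BM}, and
treat the other modes in renormalized perturbation theory. The function
$\mathcal{V}$ is the known one loop effective potential \cite{Allen,PTsW}.

Section 2 fixes the geometry and the observables. In section 3 we find the
fields for a photon of fixed mass and use them to express the corrected
form of (\ref{DWclaim}). Section 4 derives (\ref{main}) and its
consequences, and then treats time dependence and arbitrary coupling.
Section 5 is a discussion. The one loop integrals and the asymptotic
estimates are in two appendices.

\section{de Sitter Geometry}

We use the signature and sign conventions of \cite{DW}, and from now on we
set $H = 1$. In conformal and static coordinates the invariant element is,
\begin{equation}
a^2 \Bigl[ -d\eta^2 + d\vec{x} \cdot d\vec{x} \Bigr]
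= -(1 - r^2) dt^2 + \frac{dr^2}{1 - r^2} + r^2 d\Omega^2 \; ,
\end{equation}
where,
\begin{equation}
a = -\frac1{\eta} = e^{t} \sqrt{1 - r^2} \qquad , \qquad
\vec{r} = a \vec{x} \; .
\end{equation}
The sources sit at $r = 0$ and their horizon is at $r = 1$. The conformal
coordinates extend the definition $r = a x$ to $r > 1$.

Setting $t = -i\tau$, with $\tau$ of period $2\pi$, gives the unit
four-sphere, whose volume is $8\pi^2/3$. The worldline $r = 0$ becomes a
great circle. The functions $r^i$ and $a = e^{-i\tau} \sqrt{1 - r^2}$ are
linear in the embedding coordinates, so they are smooth on the sphere.

For a point charge we write the field in conformal coordinates as,
\begin{equation}
F_{0i} = \frac{Q}{4\pi} \frac{x^i}{x^3} \qquad , \qquad F_{ij} = 0 \; .
\label{Qdef}
\end{equation}
The enclosed charge $Q$ is the flux through a sphere. It is unchanged by
radial boosts, so static and co-moving observers at the same event agree
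on it. For a dipole with current density
$J^i = -\epsilon^{ijk} m^j \partial_k \delta^3(\vec{x})$ we write,
\begin{equation}
A_0 = 0 \qquad , \qquad
A_i = \epsilon^{ijk} m^j \partial_k \Bigl[ \frac{h}{4\pi x} \Bigr]
= -\frac{M}{4\pi} \frac{(\vec{m} \times \vec{x})^i}{x^3} \; , \label{Mdef}
\end{equation}
with $M \equiv h - x \partial_x h$. The radial magnetic field, which is also
boost invariant, is $M$ times its classical value. We say that a source is
screened if $Q/q$ or $M$ decreases with $r$.

\section{Field Strengths at Fixed Photon Mass}

This section solves the Proca equation with mass-squared $s \geq 0$,
\begin{equation}
\partial_{\nu} \Bigl[ \sqrt{-g} \, F^{\nu\mu} \Bigr]
- s \sqrt{-g} \, A^{\mu} = J^{\mu} \; . \label{Proca}
\end{equation}
The solutions are elementary, but everything later is built from them.

\subsection{General considerations}

Both sources lead to Legendre's equation,
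\begin{equation}
\Bigl[ (1 - r^2) p' \Bigr]' = s p \; . \label{Leg}
\end{equation}
Up to normalization, only one solution is smooth at the horizon. It is
$p_s(r) = P_{-\sigma}(r)$, with $\sigma \equiv \frac12 - \sqrt{\frac14 - s}$,
so that $\sigma (1 - \sigma) = s$. Its expansion about the horizon is,
\begin{equation}
p_s(r) = \sum_{n=0}^{\infty} \frac1{(n!)^2} \Bigl( \frac{1 - r}{2} \Bigr)^n
\prod_{k=0}^{n-1} \Bigl[ s + k (k + 1) \Bigr] \; . \label{series}
\end{equation}
All the coefficients are positive for $s > 0$. Hence, for $0 \leq r \leq 1$,
\begin{equation}
p_s > 0 \qquad , \qquad p_s' < 0 \qquad , \qquad p_s'' > 0 \; .
\label{signs}
\end{equation}
For small $s$ one has $p_s = 1 + s \ln[2/(1 + r)] + O(s^2)$.

Define $\lambda_n \equiv (n + 1)(n + 2)$. The standard values of $P_{-\sigma}$
and its derivative at the origin \cite{DLMF}, and the product formula for the
Gamma function, give,
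\begin{align}
p_s(0) &= \frac{\sqrt{\pi}}{\Gamma(\frac12 + \frac{\sigma}2)
\Gamma(1 - \frac{\sigma}2)} = \prod_{k=0}^{\infty}
\Bigl( 1 + \frac{s}{\lambda_{2k}} \Bigr) \; , \label{p0} \\
\int_0^1 \! dr \, p_s(r) = -\frac{p_s'(0)}{s} &=
\frac{\sqrt{\pi}}{2 \Gamma(1 + \frac{\sigma}2)
\Gamma(\frac32 - \frac{\sigma}2)} = \prod_{k=0}^{\infty}
\Bigl( 1 + \frac{s}{\lambda_{2k+1}} \Bigr) \; . \label{pint}
\end{align}
We shall need the two combinations,
\begin{equation}
c(s) \equiv \prod_{k=0}^{\infty} \frac1{1 + s/\lambda_{2k+1}}
\qquad , \qquad \kappa(s) \equiv c(s) \, p_s(0) = \prod_{k=0}^{\infty}
\frac{1 + s/\lambda_{2k}}{1 + s/\lambda_{2k+1}} \; . \label{ck}
\end{equation}
Each factor of $c$ decreases with $s$, and each factor of $\kappa$ increases.

\subsection{Response to a point charge}

In static coordinates the only nonzero component is $A_t = q u(r)/4\pi r$.
Equation (\ref{Proca}) becomes $(1 - r^2) u'' = s u$, with $u(0) = 1$.
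Because $dt$ is singular at the horizon, regularity requires $u(1) = 0$.
Integrating (\ref{Leg}) once shows that the solution is,
\begin{equation}
u_s(r) = c(s) \int_r^1 \! dr' \, p_s(r') = 1 - \kappa(s) \, r + O(r^2) \; .
\label{us}
\end{equation}
The one-form $(1 - r^2) dt$ is smooth both across the future horizon and on
the sphere, so (\ref{us}) solves the Lorentzian and the Euclidean problems.
The enclosed charge is $q \mathcal{Q}_s(r)$, where,
\begin{equation}
\mathcal{Q}_s(r) \equiv u_s - r u_s' = c(s) \Bigl[ r p_s(r) +
\int_r^1 \! dr' \, p_s(r') \Bigr] \; . \label{Qs}
\end{equation}
Note that $\mathcal{Q}_s' = c \, r p_s'$. For $s > 0$, relations (\ref{signs})
then imply that $\mathcal{Q}_s$ falls strictly from $1$ at the origin to
$c(s) > 0$ at the horizon.

The function $\mathcal{Q}_s(r)$ also falls strictly with $s$. To see this,
use (\ref{Leg}) to check that $y = \mathcal{Q}_s$ obeys,
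\begin{equation}
(1 - r^2) y'' - \beta(r) y' = s y \; , \label{yeqn}
\end{equation}
with $\beta = 2/r$. For $s_2 > s_1$ the difference
$w = \mathcal{Q}_{s_2} - \mathcal{Q}_{s_1}$ vanishes at $r = 0$ and obeys,
\begin{equation}
(1 - r^2) w'' - \beta w' - s_2 w = (s_2 - s_1) \mathcal{Q}_{s_1} > 0 \; .
\label{maxp}
\end{equation}
Suppose $w \geq 0$ somewhere in $0 < r \leq 1$. Then $w$ attains a
nonnegative maximum in that range. At an interior maximum $w' = 0$ and
$w'' \leq 0$. At $r = 1$ the first term vanishes and $w' \geq 0$. In either
case the left hand side of (\ref{maxp}) is not positive, which is a
contradiction. Hence $w < 0$ for $0 < r \leq 1$.

\subsection{Response to a point magnetic dipole}

With the form (\ref{Mdef}), equation (\ref{Proca}) reduces to,
\begin{equation}
\Bigl[ -\partial_{\eta}^2 + \nabla^2 - s a^2 \Bigr] \frac{h}{4\pi x}
= -\delta^3(\vec{x}) \; .
\end{equation}
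If $h$ depends only on $r$ we have
$\partial_{\eta}^2 h = a^2 (r^2 h'' + 2 r h')$ and
$\partial_x^2 h = a^2 h''$. So $h$ obeys (\ref{Leg}) with $h(0) = 1$, and $M$
equals,
\begin{equation}
\mathcal{M}_s(r) \equiv \frac{p_s(r) - r p_s'(r)}{p_s(0)} \; . \label{Ms}
\end{equation}
This is positive by (\ref{signs}), and it falls strictly with $r$ for $s > 0$
because $\mathcal{M}_s' = -r p_s''/p_s(0)$. It obeys (\ref{yeqn}) with
$\beta = 2/r + 2r$, so the argument just given shows that it also falls
strictly with $s$.

In static coordinates this source is a dipole of moment $\vec{m} e^{t}$. It
continues to $\vec{m} e^{-i\tau}$, which is single valued on the sphere. The
potential is,
\begin{equation}
A_{\mu} dx^{\mu} = -\frac{a \, \mathcal{M}_s(r)}{4\pi r^3} \,
(\vec{m} \times \vec{r}) \cdot d\vec{r} \; , \label{dipform}
\end{equation}
which is smooth on the sphere away from the source. It therefore solves
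the Euclidean problem as well.

\subsection{Comparison with one loop}\label{oneloop}

Expanding (\ref{Qs}) and (\ref{Ms}) gives,
\begin{align}
\mathcal{Q}_s(r) &= 1 - s \Bigl[ r - \ln(1 + r) \Bigr] + O(s^2) \; , \\
\mathcal{M}_s(r) &= 1 - s \Bigl[ \ln(1 + r) - \frac{r}{1 + r} \Bigr]
+ O(s^2) \; .
\end{align}
In Appendix A we integrate the one loop currents of \cite{DW} again. The
terms which grow at fixed $r$ are,
\begin{align}
\frac{Q}{q} &\longrightarrow 1 - \frac{2\alpha}{\pi} \ln(a)
\Bigl[ r - \ln(1 + r) \Bigr] \; , \label{Q1} \\
M &\longrightarrow 1 - \frac{2\alpha}{\pi} \ln(a)
\Bigl[ \ln(1 + r) - \frac{r}{1 + r} \Bigr] \; . \label{M1}
\end{align}
Both have the Proca form with the same value $s = \frac{2\alpha}{\pi} \ln(a)$.
This is the growing part of $2 e^2 \langle \phi^* \phi \rangle$ for a free
massless scalar.

Expression (\ref{Q1}) replaces (\ref{DWclaim}), and its correction has the
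opposite sign. Expression (\ref{M1}) replaces the conclusion of \cite{DW}
that static observers see a time independent correction to the dipole field.

\section{Vacuum Polarization beyond One Loop}

The one loop results fail when $\ln(a) \sim 1/\alpha$. By then the scalar
amplitude has reached $1/e$, so it must be treated as large from the start.

\subsection{General considerations}

The Euclidean Lagrangian of SQED is,
\begin{equation}
\mathcal{L} = \frac14 F_{\mu\nu} F^{\mu\nu} + \Bigl| (\partial_{\mu}
+ i e A_{\mu}) \phi \Bigr|^2 + \frac{3}{8\pi^2} \,
U\Bigl( 2 e^2 |\phi|^2 \Bigr) \; ,
\end{equation}
where $U(s)$ is a linear combination of $s$ and $s^2$. We take its
coefficients to be of order $e^0$. This allows a mass-squared of order $e^2$
and a quartic coupling of order $e^4$, which are the sizes of the
counterterms that a massless, minimally coupled scalar requires.

The functional integral on the sphere describes the static patch in
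equilibrium at the de Sitter temperature \cite{GH}. As usual at finite
temperature, a static charge is represented by a Wilson loop around the
thermal circle at its position,
\begin{equation}
\langle \mathcal{O} \rangle_q \equiv
\frac{\langle \mathcal{O} \, W \rangle}{\langle W \rangle} \qquad , \qquad
W \equiv \exp\Bigl[ -i q \oint_{r = 0} \! d\tau \, A_{\tau} \Bigr] \; .
\label{state}
\end{equation}
We let $e \rightarrow 0$ at fixed $q$. The source may therefore contain a
number of elementary charges of order $1/e$.

Impose the Lorenz gauge condition $\nabla^{\mu} A_{\mu} = 0$, whose
Faddeev-Popov determinant is a constant. The remaining freedom is a constant
phase rotation, which we use to make the average of $\phi$ over the sphere
real and nonnegative,
\begin{equation}
\sqrt{2} \, \phi = \frac{v}{e} + \chi_1 + i \chi_2 \qquad , \qquad
\int \! d^4x \sqrt{g} \, \chi_i = 0 \qquad , \qquad s \equiv v^2 \; .
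\end{equation}
The measure for the complex constant mode is proportional to $v \, dv$, and
hence to $ds$. The scalar kinetic term becomes,
\begin{align}
\Bigl| (\partial_{\mu} + i e A_{\mu}) \phi \Bigr|^2 &=
\frac12 (\partial \chi_1)^2 + \frac12 (\partial \chi_2)^2 + \frac12 s A^2
+ v A \cdot \partial \chi_2 \nonumber \\
& \quad + e \Bigl[ v \chi_1 A^2 + A \cdot (\chi_1 \partial \chi_2
- \chi_2 \partial \chi_1) \Bigr] + \frac{e^2}{2} A^2 (\chi_1^2 + \chi_2^2)
\; . \label{expand}
\end{align}
The term $v A \cdot \partial \chi_2$ integrates to zero by the gauge
condition. The argument of $U$ is
$s + 2 e v \chi_1 + e^2 (\chi_1^2 + \chi_2^2)$. The term of first order in
$e$ integrates to zero, so the potential contributes $U(s) + O(e^2)$ to the
action.

At $e = 0$ and fixed $s$ the action is thus Gaussian. It describes two
decoupled scalars without zero modes and a transverse vector of mass-squared
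$s$. The eigenvalues of the scalar operator are $\ell (\ell + 3)$. Those of
the vector operator are $\lambda_{\ell} + s$, with degeneracy \cite{Allen},
\begin{equation}
d_{\ell} = \frac12 \ell (\ell + 3)(2\ell + 3)
= \frac12 (2\ell + 3)(\lambda_{\ell} - 2) \; .
\end{equation}
In both cases $\ell \geq 1$. No eigenvalue approaches zero, even at $s = 0$,
so the expansion about this Gaussian has no infrared divergences.

Every vertex carries a positive power of $e$. The action is also invariant
under $(e,\chi_1) \rightarrow (-e,-\chi_1)$, so corrections to the field
strength come in powers of $e^2$. Their ultraviolet divergences are removed by
the usual counterterms. The only gauge invariant operator of dimension one or
less that can appear on the worldline is the identity, and that cancels in
(\ref{state}). It follows that the leading term of (\ref{state}) is obtained
by doing the Gaussian integrals at fixed $s$ and then integrating over $s$
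exactly.

The scalar determinants do not depend on $s$. The vector determinant adds
$\frac12 \sum_{\ell} d_{\ell} \ln(1 + s/\lambda_{\ell})$ to the action. Its
terms of order $s$ and $s^2$ diverge and are absorbed in $U$, which leaves,
\begin{equation}
\mathcal{V}(s) = b_1 s + b_2 s^2 + \frac12 \sum_{\ell=1}^{\infty} d_{\ell}
\Bigl[ \ln\Bigl( 1 + \frac{s}{\lambda_{\ell}} \Bigr) -
\frac{s}{\lambda_{\ell}} + \frac{s^2}{2 \lambda_{\ell}^2} \Bigr] \; .
\label{V}
\end{equation}
The massless, minimally coupled theory has $b_1 = b_2 = 0$, which is the
renormalization condition of \cite{PTsW}. Except where we quote numbers or
series, our results hold for any real $b_1$ and $b_2$.

The derivative of (\ref{V}) can be summed using,
\begin{equation}
\sum_{\ell=0}^{\infty} \frac{2\ell + 3}{\lambda_{\ell}^2} = 1 \quad , \quad
\sum_{\ell=0}^{\infty} \frac{(2\ell + 3) s}{\lambda_{\ell}
(\lambda_{\ell} + s)} = \psi(1 + \sigma) + \psi(2 - \sigma) + 2\gamma - 1 \; ,
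\end{equation}
where $\psi$ is the digamma function. The result is,
\begin{equation}
\mathcal{V}'(s) = b_1 + 2 b_2 s - \frac{s}{2} + \frac{s + 2}{4}
\Bigl[ \psi(1 + \sigma) + \psi(2 - \sigma) + 2\gamma - 1 \Bigr] \; ,
\label{Vprime}
\end{equation}
with $\mathcal{V}(0) = 0$. For large $s$ we have
$\mathcal{V} \sim \frac18 s^2 \ln(s)$, so $e^{-\mathcal{V}}$ falls faster than a
Gaussian.

\subsection{Response to a point charge}\label{charge}

The Wilson loop is the exponential of a linear functional of $A_{\mu}$, so it
can be included exactly by completing the square. Its current is conserved,
which means that the transverse propagator produces the Proca solution
(\ref{us}). There are two effects.

First, at fixed $s$ the mean field is $A_{\tau} = -i q u_s(r)/4\pi r$. This
continues to the real potential of section 3.2. Second, the weight of $s$ is
multiplied by the self-interaction of the loop. Splitting the points by a
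small radius $r_0$ gives,
\begin{equation}
\exp\Bigl[ -\frac{q^2}{2} \times 2\pi \times
\frac{u_s(r_0)}{4\pi r_0} \Bigr] = \exp\Bigl[ -\frac{q^2}{4 r_0}
+ \frac{q^2}{4} \kappa(s) + O(r_0) \Bigr] \; .
\end{equation}
The divergence is independent of $s$ and cancels in the ratio (\ref{state}).
The distribution of $s$ is therefore,
\begin{equation}
\rho_q(s) = \frac1{Z_q} \exp\Bigl[ -\mathcal{V}(s) + \frac{q^2}{4} \kappa(s)
\Bigr] \qquad , \qquad \int_0^{\infty} \! ds \, \rho_q(s) = 1 \; .
\label{rho}
\end{equation}
It is normalizable for every $q$ because $\kappa \sim \sqrt{s}$. Writing
$\overline{g}$ for the average of a function $g(s)$ in this distribution, we
have derived (\ref{main}),
\begin{equation}
Q(r) = q \, \overline{\mathcal{Q}_s(r)} + O(\alpha) \; . \label{Qfull}
\end{equation}
The rest of this subsection concerns the leading term.

{\it Screening inside the horizon.} Each $\mathcal{Q}_s$ with $s > 0$ is
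positive and strictly decreasing on $0 \leq r \leq 1$. Hence $Q/q$ falls
strictly from $1$ at the origin to $\overline{c} > 0$ at the horizon. The
induced charge density is opposite to $q$ throughout the static patch.

The following table gives hand evaluations of (\ref{Vprime}), integrated by
Simpson's rule, and of (\ref{ck}), for $b_1 = b_2 = 0$.
\begin{center}
\begin{tabular}{c|ccccccccc}
$s$ & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 \\ \hline
$e^{-\mathcal{V}}$ & 1 & .985 & .895 & .702 & .452 & .229 & .088 & .025 & .005 \\
$c$ & 1 & .746 & .570 & .444 & .351 & .281 & .227 & .186 & .153
\end{tabular}
\end{center}
For a weak charge, the trapezoidal rule with its first endpoint correction
gives,\footnote{The mean photon mass-squared quoted in \cite{PTsW} is $3.2991$.
The table gives $\overline{s^2}/\overline{s} \approx 3.30$, so that value appears
to correspond to the measure $s \, ds$. For one complex scalar the measure
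must be $ds$, as the free massive limit discussed below confirms.}
\begin{equation}
Z_0 \approx 3.88 \qquad , \qquad \overline{s} \approx 2.23 \qquad , \qquad
\frac{Q(1)}{q} \approx 0.59 \; .
\end{equation}
So about $41\%$ of the charge is screened within one Hubble radius, however
small $\alpha$ may be. The coupling only sets the time needed to reach
equilibrium.

{\it Dependence on the source.} Differentiating (\ref{Qfull}) gives,
\begin{equation}
\frac{\partial}{\partial q^2} \frac{Q(r)}{q} = \frac18 \int \! ds \, ds' \,
\rho_q(s) \rho_q(s') \Bigl[ \kappa(s) - \kappa(s') \Bigr]
\Bigl[ \mathcal{Q}_s(r) - \mathcal{Q}_{s'}(r) \Bigr] \; . \label{cov}
\end{equation}
This is negative for $0 < r \leq 1$, because $\kappa$ rises with $s$ while
$\mathcal{Q}_s$ falls. Larger charges are thus screened more efficiently. The
reason is that a photon mass lowers the electrostatic energy of the source, so
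the source favors large values of the scalar.

In Appendix B we show that for $|q| \rightarrow \infty$ the photon mass
$\sqrt{s}$ concentrates at,
\begin{equation}
v_q \equiv \Bigl[ \frac{3 q^2}{8 \ln|q|} \Bigr]^{\frac13} \; , \label{vq}
\end{equation}
and that for each $0 < r \leq 1$,
\begin{equation}
\ln\Bigl[ \frac{Q(r)}{q} \Bigr] = -v_q \arcsin(r) \Bigl[ 1 + o(1) \Bigr] \; .
\label{largeq}
\end{equation}
In particular $Q(1) \rightarrow 0$. The flux through the horizon is therefore
a bounded function of $q$, and increasing a large charge eventually drives it
to zero.

{\it Outside the horizon.} Expression (\ref{Qs}) is analytic at $r = 1$ and
continues to all $r > 1$. That is the region reached by co-moving observers
who leave the horizon after equilibrium is established. In Appendix B we show,
\begin{equation}
\frac{Q(r)}{q} = -\rho_q(0) \, \frac{r}{\ln^2(r)} \Bigl[ 1 + o(1) \Bigr]
\qquad \text{as} \qquad r \rightarrow \infty \; . \label{larger}
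\end{equation}
It was suggested in \cite{DW} that screening would remove the field without
reversing it. In the equilibrium state the enclosed charge does change sign,
and then grows. The physical field $Q/4\pi r^2$ still decays, but more slowly
than the Coulomb field. Note that the limit $\alpha \rightarrow 0$ is taken
first in both (\ref{largeq}) and (\ref{larger}).

{\it A check.} A scalar mass $m_{\phi}$ corresponds to
$b_1 = 4\pi^2 m_{\phi}^2/3 e^2$. For $b_1 \gg 1$ the distribution $\rho_0$
becomes exponential, with $\overline{s} = 3 e^2/4\pi^2 m_{\phi}^2$. This
reproduces the free value $\langle |\phi|^2 \rangle = 3/8\pi^2 m_{\phi}^2$ for a
light scalar, and the one loop photon mass of \cite{PP}. It also gives
$\overline{s^2} = 2 \overline{s}^{\, 2}$. Iterating the one loop vacuum
polarization would give $\overline{s}^{\, 2}$, and so miss half of the leading
second order term.

\subsection{Response to a point magnetic dipole}

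Now add a dipole at the origin and work to first order in $\vec{m}$, keeping
$q$ arbitrary. The dipole excites the first Matsubara frequency. In a thermal
state the Euclidean response at that frequency equals the retarded response to
a source growing like $e^{t}$, which is the source of section 3.3.

At fixed $s$ the Gaussian integral gives the potential (\ref{dipform}). This
has no component along the Wilson loop, so there is no cross term between $q$
and $\vec{m}$, and the distribution (\ref{rho}) is unchanged. Hence,
\begin{equation}
M(r) = \overline{\mathcal{M}_s(r)} + O(\alpha) \; . \label{Mfull}
\end{equation}
With $F_{ij} = -\epsilon^{ijk} B^k$, the dipole's field strengths in conformal
coordinates are,
\begin{align}
\vec{B} &= \frac{M \, (3 \widehat{x} \, \widehat{x} \cdot \vec{m} - \vec{m})
+ r M' \, (\vec{m} - \widehat{x} \, \widehat{x} \cdot \vec{m})}{4\pi x^3} \; , \\
F_{0i} &= -a r M' \, \frac{(\vec{m} \times \vec{x})^i}{4\pi x^3} \; .
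\end{align}
By section 3.3, $M$ is positive and falls strictly from $M(0) = 1$ throughout
the static patch. Relation (\ref{cov}) holds with $\mathcal{M}_s$ in place of
$\mathcal{Q}_s$, so an electric charge also strengthens the screening of a
dipole at the same point.

\subsection{The approach to equilibrium}\label{time}

One can connect (\ref{Qfull}) to the one loop result (\ref{Q1}), for weak
sources, with the stochastic prescription of \cite{PTsW}. It states that
leading logarithms are obtained by integrating out the vector at constant
scalar, and then averaging over the stochastic process of \cite{SY} in the
effective potential. The prescription was developed for local operators. In
this subsection only, we assume that it also applies to the field at fixed $r$.

The effective potential is $3 \mathcal{V}/8\pi^2$. With
$\sqrt{2} \phi = \phi_1 + i \phi_2$ and $s = e^2 (\phi_1^2 + \phi_2^2)$, the
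generator of the process with respect to $\ln(a)$ is,
\begin{equation}
\frac1{8\pi^2} \sum_{i=1}^2 \Bigl[ \frac{\partial^2}{\partial \phi_i^2} -
\frac{\partial \mathcal{V}}{\partial \phi_i} \frac{\partial}{\partial \phi_i}
\Bigr] \longrightarrow \frac{2\alpha}{\pi} \, e^{\mathcal{V}}
\frac{\partial}{\partial s} \, s \, e^{-\mathcal{V}} \frac{\partial}{\partial s}
\; . \label{gen}
\end{equation}
Define $T \equiv \frac{2\alpha}{\pi} \ln(a)$ and start from $s = 0$ at $T = 0$.
Then $Q/q$ and $M$ are the averages of $\mathcal{Q}_{s(T)}(r)$ and
$\mathcal{M}_{s(T)}(r)$ over the process.

For $b_1 = b_2 = 0$ we have $\mathcal{V}' = O(s^2)$, so (\ref{gen}) gives
$\langle s^n \rangle = n! \, T^n + O(T^{n+3})$. The term of order $T$ reproduces
(\ref{Q1}) and (\ref{M1}), which were derived independently. At the horizon,
expanding (\ref{ck}) gives the two loop leading logarithm as well,
\begin{equation}
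\frac{Q(1)}{q} = 1 - \Bigl[ 1 - \ln(2) \Bigr] T + \Bigl[ \frac{\pi^2}{6} - 2
+ \ln^2(2) \Bigr] T^2 + O(T^3) \; .
\end{equation}

The variable $s(T + T')$ results from running the process for time $T$ from
$s(T') \geq 0$, whereas $s(T)$ results from running it from zero. Two copies of
a one dimensional diffusion can be coupled so that they never cross. Hence
$s(T)$ increases in distribution, and $Q/q$ and $M$ decrease with time at every
$0 < r \leq 1$. The stationary density of (\ref{gen}) is $\rho_0$, so they
approach the weak source limits of (\ref{Qfull}) and (\ref{Mfull}).

\subsection{Arbitrary coupling}\label{exact}

For weak sources, screening does not depend on $\alpha$ being small, or on the
kind of charged matter. Our hypothesis here is the spectral representation of
\cite{LPU}, their equation (3.28). It applies to the Bunch-Davies state of a
unitary, parity invariant theory. It expresses the two-point function of an
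antisymmetric tensor as a superposition, with nonnegative weights, of three
kinds of two-point function: those of Proca field strengths with $s > 0$, those
of their duals, and that of the Maxwell field strength. We take the weights to
be polynomially bounded.

The Bianchi identity removes the duals. Indeed, the exterior derivative
annihilates the Proca and Maxwell terms. It turns each dual term into $s^2$
times the two-point function of a dual Proca potential, which is positive and
nonzero. These can sum to zero only if their weights vanish. So at separated
points,
\begin{equation}
\langle F \, F \rangle = \int_{[0,\infty)} \! d\varrho(s) \,
\langle F \, F \rangle_s \qquad , \qquad d\varrho \geq 0 \; .
\end{equation}

To first order in $q$, the field at a point $\vec{r}$ with $0 < r < 1$ is the
correlator of $F$ with the flux through any disc spanning the Wilson loop.
Choose the disc swept out by $-r' \widehat{r}$, for $0 \leq r' \leq 1$ and all
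$\tau$. It does not contain the observation point, so contact terms play no
role. A dipole couples directly to $F$ at $r = 0$, so the same is true there.
Each term of the superposition then gives the field of section 3,
\begin{equation}
Q(r) = q \int \! d\varrho(s) \, \mathcal{Q}_s(r) \qquad , \qquad
M(r) = \int \! d\varrho(s) \, \mathcal{M}_s(r) \; . \label{spectral}
\end{equation}
The integrals converge for $r > 0$ because the integrands fall exponentially in
$\sqrt{s}$, as shown in Appendix B.

It follows that $Q/q$ and $M$ are positive and decreasing throughout the static
patch. The decrease is strict unless $\varrho$ is concentrated at $s = 0$. This
is the de Sitter analogue of the flat space argument that the Coulomb potential
is a positive superposition of Yukawa potentials. An enclosed charge which grows
with $r$, as (\ref{DWclaim}) does, cannot occur in such a state. Appendix B also
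shows that $Q/q \rightarrow -\infty$ at large $r$ whenever $\varrho$ has any
weight in $0 < s < \frac14$.

\section{Discussion}

We have found the equilibrium fields of a charge and a dipole in massless,
minimally coupled SQED at leading order in $\alpha$. They are averages of
Proca fields over the explicit distribution (\ref{rho}), and they differ from
the classical fields by amounts of order one. No single photon mass describes
them. The spread of masses matters at second order in perturbation theory, and
the lightest masses control the field far outside the horizon.

The opposition between static and co-moving observers reported in \cite{DW} is
absent. Both kinds of observer see screening, as (\ref{Q1}-\ref{M1}) show at
one loop and (\ref{Qfull}) and (\ref{Mfull}) show in equilibrium. Two features
of the equilibrium field are invisible at one loop. A large charge raises the
scalar expectation value enough to hide its own flux from the horizon, and the
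enclosed charge has the opposite sign far beyond the horizon.

Our results rest on different premises. The one loop corrections use only the
induced currents of \cite{DW}. The main formulae are the leading terms of a
renormalized expansion of (\ref{state}); we have not attempted to construct the
theory at finite coupling. The convergence of the time dependent fields to the
equilibrium ones was shown only for weak sources, and only within the
stochastic prescription. Subsection \ref{exact} assumes the spectral
representation.

We have also not shown that the $O(\alpha)$ corrections are uniform in $r$ or
$q$, and we expect that they are not. At very large $r$ the variation of the
scalar between horizon volumes should cut off the logarithm in (\ref{larger}).
For $q \sim 1/e$ the source will distort the scalar within the static patch,
through the vertex $e v \chi_1 A^2$ of (\ref{expand}). Both regimes deserve
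study.

\section{Appendix A: Integrals from Subsection \ref{oneloop}}

The one loop field strength of \cite{DW} obeys
$\partial^{\nu} F^{(1)}_{\nu\mu} = J^{(1)}_{\mu}$, with indices raised by the
flat metric. The current has four parts, called $F$, $C$, $G$ and $K$. It is
shown there that the factors of $\ln(a)$ at fixed $r$ cancel between the first
two, so we need only the last two. Define $a_{\pm} \equiv a/(1 \mp r)$.

For a point charge the $K$ part vanishes. The $G$ part, equation (95) of
\cite{DW}, is,
\begin{align}
J^{1G}_0 = \frac{\alpha q a}{4\pi^2 x} \Biggl\{ & a_- \Bigl[
\ln\Bigl( \frac{a_-}{2x} \Bigr) - \ln\Bigl( 1 - \frac1{a_-} \Bigr) - \gamma
- \frac12 + \frac1{2r} \Bigr] \nonumber \\
& + a_+ \Bigl[ -\ln(2 x a_-) + \ln\Bigl( 1 - \frac1{a_+} \Bigr) + \frac12
- \frac1{2r} \Bigr] \Biggr\} \; . \label{JG}
\end{align}
We have $a_-/2x = a^2/[2r(1 + r)]$ and $2 x a_- = 2r/(1 + r)$. Hence,
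\begin{equation}
J^{1G}_0 = \frac{\alpha q a^3}{4\pi^2 r} \Bigl[ \frac{2 \ln(a)}{1 + r}
+ O(1) \Bigr] \; , \label{JGlate}
\end{equation}
where the remainder is bounded by a constant times $1 + |\ln(r)|$ for
$0 < r \leq 1$ and large $a$. Gauss's law gives,
\begin{equation}
Q^{1G} = -4\pi \int_0^x \! dx' \, x'^2 J^{1G}_0 = -\frac{2\alpha q}{\pi} \ln(a)
\int_0^r \! \frac{r' dr'}{1 + r'} + O(\alpha) \; ,
\end{equation}
which is (\ref{Q1}).

The disagreement with (\ref{DWclaim}) arises in this last integration. For
example, Euler's constant in (\ref{JG}) multiplies the integral,
\begin{equation}
a \int_0^x \! dx' \, x' a_-' = r - \ln(1 + r) \; ,
\end{equation}
so it cannot appear in the coefficient of $\ln(a)$. The value given for this
integral in Appendix A of \cite{DW} contains an extra term $r \ln(a_-)$.

For a dipole, the $G$ current follows from (\ref{JG}) by the replacement
$q \rightarrow \epsilon^{ijk} m^j \partial_k$. The $K$ current, from section 4.3
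of \cite{DW}, is,
\begin{equation}
J^{1K}_i = -\frac{\alpha a^2}{4\pi^2} \epsilon^{ijk} m^j \partial_k
\int_1^{a_-} \! da' \Bigl\{ \ln\Bigl[ \frac1{a'} - \frac1{a_-} \Bigr]
+ \ln\Bigl[ \frac1{a'} - \frac1{a_+} \Bigr] + 2\gamma \Bigr\} \; .
\end{equation}
Substituting $a' = a y$ extracts $-\ln(a)$ from each logarithm and leaves a
convergent integral over $1/a < y < 1/(1 + r)$. The $a'$ integral therefore equals
$-2 a \ln(a)/(1 + r) + O(a)$. This logarithm is missing from the integrated form
in \cite{DW}. Adding the two currents gives,
\begin{equation}
J^{1G}_i + J^{1K}_i = \epsilon^{ijk} m^j \partial_k \Bigl[ \frac{S}{4\pi x}
\Bigr] \; ,
\end{equation}
where,
\begin{equation}
S = \frac{2\alpha}{\pi} a^2 \Bigl[ \frac{\ln(a)}{1 + r}
+ \frac{r \ln(a)}{1 + r} + O(1) \Bigr] = \frac{2\alpha}{\pi} a^2
\Bigl[ \ln(a) + O(1) \Bigr] \; .
\end{equation}

The correction to $h$ obeys $(\partial_x^2 - \partial_{\eta}^2) h^{(1)} = S$ and
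vanishes at $x = 0$. In terms of $w_{\pm} \equiv \eta \pm x$ the retarded solution
is,
\begin{equation}
h^{(1)} = -\frac14 \int_{w_-}^{w_+} \! dw_+' \int^{w_-} \! dw_-' \, S \; ,
\end{equation}
where the inner integral starts when the current is switched on. Because
$a'^2 = 4/(w_+' + w_-')^2$, the integral converges if its lower limit is sent to
$-\infty$, even with an extra factor of $\ln(a'/a)$. We may therefore replace
$\ln(a')$ by $\ln(a)$, and what remains is,
\begin{equation}
h^{(1)} = -\frac{2\alpha}{\pi} \ln(a) \int_{w_-}^{w_+} \!
\frac{dw_+'}{|w_+' + w_-|} + O(\alpha) = -\frac{2\alpha}{\pi} \ln(a) \ln(1 + r)
+ O(\alpha) \; .
\end{equation}
Forming $h - x \partial_x h$ gives (\ref{M1}).

\section{Appendix B: Estimates from Subsections \ref{charge} and \ref{exact}}

We begin with large $v = \sqrt{s}$. Stirling's formula applied to
(\ref{p0}-\ref{pint}) gives $\kappa = v + O(1)$ and
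$\ln(c) = -\frac{\pi}{2} v + O(\ln v)$. The Mehler-Dirichlet integral \cite{DLMF},
\begin{equation}
p_s(\cos\theta) = \frac{2}{\pi} \int_0^{\theta} \! d\varphi \,
\frac{\cosh\bigl( \varphi \sqrt{s - 1/4} \bigr)}
{\sqrt{2 \cos\varphi - 2 \cos\theta}} \; ,
\end{equation}
gives $\ln p_s(r) = v \arccos(r) + O(\ln v)$. Since $p_s$ is decreasing,
(\ref{Qs}) lies between $c \, r p_s(r)$ and $c \, p_s(r)$. Hence for fixed
$0 < r \leq 1$,
\begin{equation}
\ln \mathcal{Q}_s(r) = -v \arcsin(r) + O(\ln v) \; . \label{Qlarge}
\end{equation}
Convexity of $p_s$ implies $r |p_s'(r)| \leq 2 p_s(r/2)$, so $\mathcal{M}_s(r)$
also falls exponentially in $v$.

Now let $|q|$ be large and write $v = y v_q$. Definition (\ref{vq}) implies
$v_q^3 \ln(v_q) \sim q^2/4$, and we know
$\mathcal{V} \sim \frac14 v^4 \ln(v)$. The exponent in (\ref{rho}) is therefore,
\begin{equation}
\frac{q^2}{4} \kappa - \mathcal{V} = \frac{q^2 v_q}{4}
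\Bigl[ y - \frac{y^4}{4} + o(1) \Bigr] \; ,
\end{equation}
uniformly for $0 \leq y \leq 3$. For $y \geq 3$ and large $|q|$ the exponent is
below $\frac14 q^2 v_q (y - y^4/9)$, so that range is negligible. The function
$y - y^4/4$ has its only maximum at $y = 1$. For each $\delta > 0$, the probability
of $|y - 1| > \delta$ is thus at most $\exp(-C_{\delta} q^2 v_q)$ at large $|q|$,
with $C_{\delta} > 0$. This is far smaller than $\exp(-\pi v_q)$. Because
$0 < \mathcal{Q}_s \leq 1$, only $|y - 1| \leq \delta$ affects the asymptotic form
of the average. Using (\ref{Qlarge}) there, and letting $\delta \rightarrow 0$,
proves (\ref{largeq}).

We turn to large $r$. Equation (\ref{Leg}) gives
$\int_r^1 dr' p_s = (r^2 - 1) p_s'/s$. The identities
$(r^2 - 1) P_{\nu}' = \nu (r P_{\nu} - P_{\nu-1})$ and $P_{-\nu-1} = P_{\nu}$ then
put (\ref{Qs}) in the form,
\begin{equation}
\mathcal{Q}_s(r) = \frac{c(s)}{1 - \sigma} \Bigl[ P_{\sigma}(r)
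- \sigma r P_{-\sigma}(r) \Bigr] \; . \label{Qout}
\end{equation}
For all $s \geq 0$ we have $0 \leq {\rm Re} \, \sigma \leq \frac12$,
$|1 - \sigma| \geq \frac12$ and $|\sigma| \leq |1 - \sigma|$. For $r \geq 1$ we use
Laplace's integral \cite{DLMF},
\begin{equation}
P_{\nu}(r) = \frac1{\pi} \int_0^{\pi} \! d\theta \,
\Bigl( r + \sqrt{r^2 - 1} \cos\theta \Bigr)^{\nu} \; .
\end{equation}
It shows that $|P_{\sigma}| \leq \sqrt{2r}$ and
$|P_{-\sigma}| \leq P_{-{\rm Re} \, \sigma}$. It also shows that $P_{-z}$ is convex
in real $z$. Since $P_{-z}$ is symmetric about $z = \frac12$, it decreases for
$0 \leq z \leq \frac12$. Finally, the inequalities
$\cos^2(\theta/2) \leq 1 + \sqrt{1 - r^{-2}} \cos\theta \leq 2$ give,
\begin{equation}
2^{-z} \leq r^{z} P_{-z}(r) \leq \frac1{\pi} \int_0^{\pi} \! d\theta \,
\cos^{-2z}\Bigl( \frac{\theta}{2} \Bigr) \qquad \text{for} \qquad
0 \leq z < \frac12 \; . \label{bounds}
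\end{equation}
Both bounds are independent of $r$ and tend to one as $z \rightarrow 0$.

Now average (\ref{Qout}) over $\rho_q$. The first term contributes $O(r^{1/2})$.
In the second term, the range ${\rm Re} \, \sigma \geq \frac14$ contributes
$O(r^{3/4})$. In the remaining range $\sigma$ is real and
$ds = (1 - 2\sigma) d\sigma$, so,
\begin{equation}
\frac{Q(r)}{q} = -r \int_0^{\frac14} \! d\sigma \, \sigma \, e^{-\sigma \ln(r)}
\Bigl[ \frac{1 - 2\sigma}{1 - \sigma} \, \rho_q(s) \, c(s) \, r^{\sigma}
P_{-\sigma}(r) \Bigr] + O(r^{3/4}) \; .
\end{equation}
By (\ref{bounds}) the square bracket is bounded, and it tends to $\rho_q(0)$ as
$\sigma \rightarrow 0$, uniformly in $r$. Rescaling $\sigma$ by $\ln(r)$ proves
(\ref{larger}).

The same bounds apply to (\ref{spectral}), because $\int d\varrho \, c$ is finite.
The first term of (\ref{Qout}) again contributes $O(r^{1/2})$. In the second term,
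the range $s \geq \frac14$ contributes at most a constant times
$r P_{-1/2}(r) = O(r^{1/2} \ln r)$. For each $0 < s < \frac14$ the second term is
negative, and its magnitude is at least $c \, \sigma r (2r)^{-\sigma}$ with
$\sigma < \frac12$. If $\varrho$ has any weight in that range, these terms dominate
and $Q/q \rightarrow -\infty$.

\end{document}
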